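\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathsf G}
\newcommand{\Hh}{\mathsf H}
\newcommand{\Rs}{\mathsf R^\star}
\newcommand{\KL}{d_{\mathsf{KL}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\allowdisplaybreaks

\begin{document}
\title{The Sharp Threshold for Detecting Planted Subgraphs\\ in the Semi-Random Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the detection of an arbitrary planted subgraph $\Gamma$ in a dense random graph when an adversary may delete any edge that was not planted. Elimelech and Huleihel bounded the detection threshold in terms of the maximum density of $\Gamma$. Their bounds leave a constant-factor gap for dense subgraphs and a conjecture for sparse ones.

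We determine the sharp threshold for all fixed edge probabilities $0<q<p\le1$ and all $\Gamma$ of maximum degree at most $n^{1-\delta}$. There is no restriction on the density or size of $\Gamma$, which may be spanning. The threshold is the least $q$ at which some orientation of $\Gamma$ satisfies a fractional Hall condition, and the optimal risk jumps there from $0$ to $1$. We deduce the conjecture under this degree bound and show that it fails without it. We also obtain the best impossibility bound in terms of density and maximum degree, which is expressed through R\'enyi divergences.
\end{abstract}

\section{Introduction}

In the planted subgraph problem, a copy of a known graph $\Gamma=\Gamma_n$ is placed at random on $n$ vertices. Its edges appear with probability $p$, all other pairs appear with probability $q<p$, and the task is to distinguish the result from $\mathcal G(n,q)$. For fixed $p$ and $q$, the problem is governed by the number of edges, the maximum degree $d_{\max}(\Gamma)$ and the maximum density $\mu(\Gamma)$ \cite{EHa}. The tests that exploit the first two parameters also count edges that were never planted, and they fail once those edges can be removed.

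Elimelech and Huleihel \cite{EH} therefore studied the problem in the presence of a monotone adversary, as in \cite{FK}. Their main theorem \cite[Thm.~1]{EH} rules out strong detection in two cases. The first is $\mu(\Gamma)=o(\log|v(\Gamma)|/\log\log|v(\Gamma)|)$ with $|v(\Gamma)|\ll n$. The second is
\begin{equation}\label{eq:old}
\lambda\log|v(\Gamma)|\le\mu(\Gamma)\le\frac{(1-\eps)\lambda}{2+\lambda\log(1+\chi^2(p\|q))}\log n\qquad\text{for some }\lambda>0 .
\end{equation}
In the other direction, they show that a scan test succeeds if $\liminf\mu(\Gamma)\KL(p\|q)/\log n>1$ \cite[Thm.~3]{EH}. They conjecture that detection is impossible whenever $\mu(\Gamma)=o(\log|v(\Gamma)|)$. This leaves the following question.
\begin{center}
\fbox{\emph{Exactly which planted subgraphs can a monotone adversary hide?}}
\end{center}

\paragraph{Main contributions.}
\begin{itemize}
\item \emph{The sharp threshold.} We define a number $q^\star(\Gamma,p)$ by a Hall condition on the out-neighborhoods in an orientation of $\Gamma$. If $d_{\max}(\Gamma)\ll n$, the optimal risk tends to $0$ below $q^\star$ and to $1$ above it (Theorem~\ref{thm:main}).
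\item \emph{Explicit bounds.} A single inequality (Corollary~\ref{cor:renyi}) strengthens both parts of \cite[Thm.~1]{EH}. It proves the conjecture for $d_{\max}(\Gamma)\ll n$, and it shows that the scan test attains the exact constant when $d_{\max}(\Gamma)=n^{o(1)}$. Complete bipartite graphs show that it cannot be improved in terms of $\mu$ and $d_{\max}$ (Theorem~\ref{thm:bip}).
\end{itemize}
We do not determine the threshold for graphs of maximum degree $n^{1-o(1)}$.

\paragraph{Related work.}
Without an adversary, the Kullback--Leibler threshold for a small dense community is due to \cite{AV}, and bipartite subgraphs are treated in \cite{RHS}. Recovery of general subgraphs, including under a monotone adversary, is studied in \cite{Hul}. The sparse case of \cite[Thm.~1]{EH} reduces detection to subgraph containment and applies \cite{MNSZ}. The second Kahn--Kalai conjecture on containment has since been approached in \cite{DKP,Tran}, and a proof is given in the preprint \cite{OAI}. These results locate thresholds up to logarithmic factors, which is too coarse at constant $q$. Moreover, for $p<1$ our problem is one of stochastic domination rather than containment.

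Our proof uses several known ideas: Strassen's theorem \cite{Str}, McDiarmid's method of exchanging one random variable at a time \cite{McD}, Marton's coupling \cite{Mar}, one-sided noise \cite{Lif}, and a relabeling procedure in the style of \cite{GT}. The test in Theorem~\ref{thm:bip} is of higher-criticism type \cite{DJ}.

\paragraph{Notation.}
Logarithms are natural, $L=\log n$ and $D=\lceil L^4\rceil$. As in \cite{EH}, $a_n\ll n$ means $a_n\le n^{1-\delta}$ for some fixed $\delta>0$ and all large $n$. We pad $\Gamma$ with isolated vertices to a vertex set $V$ of size $n$. We write $N(v)$ for neighborhoods, and $e(X)$ and $e(X,X')$ for the numbers of edges inside $X$ and between $X$ and $X'$. Thus $\mu(\Gamma)=\max_Xe(X)/|X|$.

An $s$-random subset of a finite set contains each element independently with probability $s$, and $\pi_s$ is its law. An \emph{up-set} is a family closed under taking supersets, and $\langle\mathcal H\rangle$ is the up-set generated by $\mathcal H$. For an up-set $U$, the family $U^{+r}$ consists of the sets that enter $U$ after at most $r$ elements are added. \emph{Sprinkling at rate $t$} means taking the union with an independent $t$-random set. It turns density $s$ into $s\oplus t=s+t-st$. The R\'enyi divergence of order $\alpha>1$ is
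\[
d_\alpha(p\|q)=\tfrac1{\alpha-1}\log\big(p^\alpha q^{1-\alpha}+(1-p)^\alpha(1-q)^{1-\alpha}\big).
\]

Section~\ref{sec:setup} contains the model and our tools, and Section~\ref{sec:main} states the results. Sections~\ref{sec:LB} and~\ref{sec:UB} prove the lower and upper bounds. Section~\ref{sec:out} lists open problems.

\section{Problem Setup and Preliminaries}\label{sec:setup}

Fix $0<q<p\le1$. Under $\mathcal H_0$, an adversary deletes arbitrary edges of $\G\sim\mathcal G(n,q)$. Under $\mathcal H_1$, a uniformly random copy of $\Gamma$ is chosen, its edges are present with probability $p$, and all other pairs are present with probability $q$. The adversary then deletes arbitrary edges outside the copy. Adversaries may be randomized and are computationally unbounded. The risk of a test is the worst-case sum of its two error probabilities, and $\Rs=\Rs(p,q)$ is the least possible risk.

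We use the following finite form of the theorems of Hall and Strassen \cite{Str}. It is an instance of max-flow min-cut.

\begin{lemma}\label{lem:hall}
Let $\alpha,\beta$ be finite measures on two finite sets joined by a relation. The largest mass of a measure on related pairs with marginals at most $\alpha$ and $\beta$ is $|\alpha|-\max_S[\alpha(S)-\beta(N(S))]$, where $N(S)$ is the set of points related to $S$.

In particular, let $Y_v$ be random sets and $\tau_v\ge0$, and suppose that
\[
\sum_v\big(\Pp[Y_v\in U]-\tau_v\big)_+\le K\pi_s(U)\quad\text{for all up-sets }U.
\]
Then, using extra randomness, there are events $G_v$ with $\Pp[G_v^c]\le\tau_v$ and random sets $W_v$, containing $Y_v$ on $G_v$, such that $\sum_v\Pp[W_v=w,\,G_v]\le K\pi_s(w)$ for all $w$.
\end{lemma}

For the second statement, relate each pair $(v,y)$ to the supersets of $y$ and to an extra point of mass $\tau_v$.

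Let $\Hh$ be the graph formed by the planted edges alone. Thus $\Hh=\phi(Y)$, where $Y$ is a $p$-random set of edges of $\Gamma$ and $\phi:V\to[n]$ is an independent uniform bijection.

\begin{prop}\label{prop:risk}
With maxima taken over couplings of $\Hh$ and $\G$, and over up-sets of graphs,
\[
\Rs=\max\Pp[\Hh\subseteq\G]=1-\max_{\cU}\big(\Pp[\Hh\in\cU]-\Pp[\G\in\cU]\big).
\]
In particular, $\Rs$ is nondecreasing in $q$.
\end{prop}
\begin{proof}
The second equality is Lemma~\ref{lem:hall}. The indicator of $\cU$ is a test with risk at most $\Pp[\G\in\cU]+\Pp[\Hh\notin\cU]$. Conversely, fix a coupling. Under $\mathcal H_1$ the adversary outputs $\Hh$. Under $\mathcal H_0$ it samples $\Hh$ given $\G$, and outputs it whenever $\Hh\subseteq\G$. The two outputs are within total variation distance $\Pp[\Hh\not\subseteq\G]$.
\end{proof}

The next lemma collects standard facts. They are proved in Appendix~\ref{app}.

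\begin{lemma}\label{lem:tools}
Let $P$ be a product measure on the subsets of a finite set $\Omega$, and let $U$ be an up-set.
\begin{enumerate}
\item[(a)] Let $\theta\ge1$. If $P'$ is obtained by raising all inclusion probabilities to the power $\theta$, then $P'(U)\le P(U)^\theta$. If the exclusion probabilities are raised instead, then $P'(U^c)\le P(U^c)^\theta$.
\item[(b)] Let a prime denote sprinkling at rate $\eps$. Then $P'(U)\ge\eps^rP(U^{+r})$, and $\KL(\nu'\|P')\le(1-\eps)\KL(\nu\|P)$ for every probability measure $\nu$.
\item[(c)] If $s<t$ and $|w\setminus w'|\ge r$ for all $w\in\mathcal A$ and $w'\in\mathcal B$, then $\pi_s(\mathcal A)\pi_t(\mathcal B)\le e^{-4(t-s)r}$.
\item[(d)] If $\chi:\Omega\to\Omega'$ is injective on each member of $\mathcal H$, then $\pi_s(\langle\mathcal H\rangle)\ge\pi_s(\langle\chi(\mathcal H)\rangle)$.
\item[(e)] For $0<s<s'<1$ there is $t\in(1,2)$, independent of $\Omega$, with the following property. If sprinkling takes the measure $g\pi_s$ to $g'\pi_{s'}$, then $\|g'\|_{L^2(\pi_{s'})}\le\|g\|_{L^t(\pi_s)}$.
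\end{enumerate}
\end{lemma}

We use Chernoff's bound in the form $\Pp[X\ge2\E X+tb]\le2^{-t}$, for a sum $X$ of independent variables in $[0,b]$. We also use superadditivity: the divergence from a product measure is at least the sum of the divergences of disjoint blocks of coordinates.

Our results are stated in terms of the following quantity.

\begin{definition}\label{def:adm}
Given an orientation of $\Gamma$, let $S_v$ be the out-neighborhood of $v$ and let $Y_v$ be a $p$-random subset of $S_v$. We call $\Gamma$ \emph{$(p,q)$-admissible} if, for some orientation, there are random subsets $Z_v\subseteq Y_v$ such that
\begin{align}
\sum_{v\in V}\Pp[Z_v\in U]&\le n\,\pi_q(U)&&\text{for every up-set }U\subseteq2^V,\tag{H}\\
\sum_{v\in V}\Pp[a\in Y_v\setminus Z_v]&\le1/\log n&&\text{for every }a\in V.\tag{D}
\end{align}
Let $q^\star(\Gamma,p)$ be the infimum of all $q$ for which $\Gamma$ is $(p,q)$-admissible.
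\end{definition}

Condition (H) is Hall's condition. Each vertex must find a host adjacent to its out-neighbors, and about $n\pi_q(U)$ hosts have a neighborhood in $U$. Condition (D) allows a few edges to be \emph{discarded}, so that their heads take care of them. For a given orientation, admissibility is a linear feasibility problem that involves only the neighborhoods of single vertices. Taking $Z_v=Y_v$ shows that $q^\star\le p$.

\section{Main Results}\label{sec:main}

\subsection{The sharp threshold}

\begin{theorem}\label{thm:main}
Fix $0<q<p\le1$, and let $\Gamma=(\Gamma_n)$ satisfy $|v(\Gamma)|\le n$ and $d_{\max}(\Gamma)\ll n$.
\begin{enumerate}
\item If $q>\limsup q^\star(\Gamma_n,p)$, then $\Rs\to1$.
\item If $q<\liminf q^\star(\Gamma_n,p)$, then $\Rs\to0$.
\end{enumerate}
\end{theorem}

The first part rules out weak detection as well as strong detection. The second is attained by the monotone test in Proposition~\ref{prop:risk}.

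\subsection{Explicit bounds and examples}

\paragraph{Lower bounds.} A balanced orientation gives the following.

\begin{cor}\label{cor:renyi}
If, for some fixed $\alpha>1$ and $\eps>0$,
\begin{equation}\label{eq:renyi}
\mu(\Gamma)\,d_\alpha(p\|q)+\frac{\alpha}{\alpha-1}\log d_{\max}(\Gamma)\le(1-\eps)\log n,
\end{equation}
then $\Rs\to1$. In particular, $\Rs\to1$ in each of the following cases:
\begin{enumerate}
\item $\mu(\Gamma)=o(\log n)$ and $d_{\max}(\Gamma)\ll n$;
\item $d_{\max}(\Gamma)=n^{o(1)}$ and $\limsup\mu(\Gamma)\KL(p\|q)/\log n<1$.
\end{enumerate}
\end{cor}

Case 1 follows by taking $\alpha$ large, and it proves the conjecture of \cite{EH} for $d_{\max}\ll n$. Case 2 follows by taking $\alpha$ close to $1$, and it matches the scan test of \cite[Thm.~3]{EH} exactly. It applies, for instance, to cliques, clique factors and spanning regular graphs. Finally, $d_2=\log(1+\chi^2)$, so \eqref{eq:old} implies \eqref{eq:renyi} with $\alpha=2$.

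\paragraph{Upper bounds.} The family of conditions \eqref{eq:renyi} is tight for complete bipartite graphs.

\begin{theorem}\label{thm:bip}
Let $\Gamma=K_{a,b}$ with $a=\lfloor\sigma\log n\rfloor$ and $b=\lfloor n^\beta\rfloor$, where $\sigma>0$ and $0<\beta<1$. Put
\[
\Lambda=\inf_{\alpha>1}\Big\{\sigma d_\alpha(p\|q)+\frac{\alpha\beta}{\alpha-1}\Big\}.
\]
If $\Lambda<1$, then $\Rs\to1$. If $\Lambda>1$, then $\Rs\to0$.
\end{theorem}

Here $\mu(\Gamma)\sim a$, and detection is possible well below the scan threshold $\sigma\KL(p\|q)=1$. For $p<1$ we even have $\Lambda>\sigma\KL(p\|q)+\beta$. The reason is that the best test counts the rare planted vertices that retain unusually many edges.

\begin{example}[The degree bound in the conjecture is necessary]\label{ex:deg}
Let $b=n^{1-o(1)}$ with $b\le n/2$, and let $a\ge1$ be least with $bp^a\ge8nq^a$. Then $a=o(\log n)$, so $K_{a,b}$ has sub-logarithmic density. Under $\mathcal H_1$, some $a$ vertices have at least $bp^a/2=n^{1-o(1)}$ common neighbors, with high probability. Under $\mathcal H_0$, Chernoff's bound shows that with high probability every $a$ vertices have at most $2nq^a+O(aL)<bp^a/2$ common neighbors. Hence $\Rs\to0$.
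\end{example}

\section{Proof of Lower Bound}\label{sec:LB}

Both parts of Theorem~\ref{thm:main} pass through a structured form of admissibility.

\begin{definition}\label{def:scheme}
A \emph{$(p',q')$-scheme} consists of constants $\kappa,c,c'\in(0,1/10)$ and the following data, where $m=\lfloor n^\kappa\rfloor$ and $\eta=n^{-c}$.
\begin{enumerate}
\item[(S1)] A partition of $V$ into \emph{layers} $B_0,\dots,B_J$ with $|B_0|\ge n-n/L$, a coloring of $V$ with at most $mL^{20}$ colors, and an orientation of $\Gamma$. No color is used in two layers. Edges between layers point to the larger index. Inside a layer, every vertex has at most $D$ neighbors, the vertex and these neighbors have distinct colors, and the direction of an edge is determined by the colors of its ends.
\item[(S2)] Independent triples $(Y_v,Z_v,F_v)$, where $Y_v$ is a $p'$-random subset of $S_v$, $Z_v\subseteq Y_v$, and $F_v$ is an event with $\eta\le\Pp[F_v]\le2\eta$. We say that $v$ is \emph{flagged} if $F_v$ holds. If $v$ is not flagged, then $Z_v=Y_v$. Moreover $\sum_v\Pp[a\in Y_v\setminus Z_v]\le n^{-c'}$ for all $a$.
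\end{enumerate}
Put $T_j=\bigcup_{i\ge j}B_i$, and let $\Omega_j$ consist of $T_{j+1}$ and the colors of $B_j$. When working in layer $j$, let $\chi:T_j\to\Omega_j$ fix $T_{j+1}$ and send each vertex of $B_j$ to its color. It is injective on $S_v$ for $v\in B_j$. The last requirement is the following.
\begin{enumerate}
\item[(S3)] For every color class $\cC\subseteq B_j$ and every up-set $U\subseteq2^{\Omega_j}$,
\[
\pi_{q'}(U)\ge\min\Big\{1-n^{-2},\ \frac{m}{2n\eta^2}\sum_{v\in\cC}\Pp[\chi(Z_v)\in U]\Big\}.
\]
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:build}
Fix $0<q<p\le1$ and $\delta,\xi>0$, and let $\eps>0$ be sufficiently small in terms of $p$ and $q$. Suppose that $n$ is large, $d_{\max}(\Gamma)\le n^{1-\delta}$, and either
\[
\text{\rm(a) }\ \Rs(p,q)\ge\xi,\qquad\text{or}\qquad\text{\rm(b) }\ \Gamma\text{ is $(p,q)$-admissible.}
\]
Then $\Gamma$ has a $(p',q')$-scheme with $p'=p^{1+\eps}$ and $q'=q+O(\eps)$. Neither $q'$ nor the constants of the scheme depend on $n$.
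\end{prop}

\begin{prop}\label{prop:embed}
If $\Gamma_n$ has a $(p',q')$-scheme with fixed constants for all large $n$, then $\Rs(p',q'')\to1$ for every fixed $q''>q'$.
\end{prop}

We first deduce the lower bounds from these two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Choose $q_0$ with $\limsup q^\star<q_0<q$. Then $\Gamma$ is $(p,q_0)$-admissible for large $n$. The two propositions give $\Rs(p',q'')\to1$ with $q''=q_0+O(\eps)$. Let $t=O(\eps)$ satisfy $p'\oplus t=p$, with $t=0$ if $p=1$. In an optimal coupling, add an independent copy of $\mathcal G(n,t)$ to $\G$, and add its edges inside $\phi(\Gamma)$ to $\Hh$. This shows that $\Rs(p,q''\oplus t)\to1$. For small $\eps$ we have $q''\oplus t\le q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:renyi}]
Put $\Delta=d_{\max}(\Gamma)$ and $k=\lceil\mu(\Gamma)\rceil$. By \eqref{eq:renyi}, $\Delta\le n^{1-\eps}$ and $k=O(L)$. By continuity there is a fixed $q_0<q$ such that
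\[
\tau:=k\,d_\alpha(p\|q_0)+\frac{\log(\Delta L^2)}{\alpha-1}\quad\text{satisfies}\quad\tau+\log\Delta\le(1-\eps/2)L .
\]
It suffices to show that $\Gamma$ is $(p,q_0)$-admissible. Orient $\Gamma$ with all out-degrees at most $k$ \cite{Hak}. By Markov's inequality for its $(\alpha-1)$th power, the likelihood ratio $\pi_p(Y_v)/\pi_{q_0}(Y_v)$ on $S_v$ exceeds $e^\tau$ with probability at most $1/(\Delta L^2)$. Set $Z_v=\emptyset$ on this event and on an independent event of probability $n^{-2}$. Otherwise set $Z_v=Y_v$. Then (D) holds.

Let $U$ be an up-set with $\emptyset\notin U$, and let $x=n^{-1}\sum_v\Pp[Z_v\in U]\le1-n^{-2}$. Split $V$ greedily into $k\Delta$ groups, within each of which the sets $S_v$ are disjoint. Some group contributes at least $xn/(k\Delta)$ to the sum. For $w\sim\pi_{q_0}$, the events $\{w\cap S_v\in U\}$ in this group are independent and have probabilities at least $e^{-\tau}\Pp[Z_v\in U]$. Hence $\pi_{q_0}(U)\ge1-\exp(-xn^{\eps/3})$. By concavity in $x$, this is at least $x$, which is (H).
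\end{proof}

\subsection{Proof of Proposition~\ref{prop:embed}}

We first show that a small increase in density pays for a supply of spare vertices.

Let $\widehat\G$ be a random graph of density $s$ on $[n]\times\{0,1\}$. We call $x\in[n]$ a \emph{slot}, with \emph{main host} $(x,0)$ and \emph{spare host} $(x,1)$. Let $R$ be an independent $\theta^{r+1}$-random set of slots. A \emph{selection} picks one host from every slot, and may pick spare hosts only in $R$. We say that $(\widehat\G,R)$ \emph{reaches} an up-set $\cU$ of graphs on $[n]$ if some selection induces a graph that enters $\cU$ after at most $r$ edges are added at each selected spare host.

\begin{lemma}\label{lem:spare}
Let $\Theta(s)=1-((1-s)(1-\theta))^{1+\theta}$. The probability of reaching $\cU$ is at most $\Pp[\mathcal G(n,\Theta(\Theta(s)))\in\cU]$.
\end{lemma}
\begin{proof}
Convert the slots one at a time. Converting $x$ removes its spare host and applies $\Theta$ to the density of every pair at its main host. Each pair is affected twice, so it suffices to show that no conversion decreases the probability of reaching $\cU$.

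Condition on $R\setminus\{x\}$ and on all pairs not at $x$. Let $U$ be the up-set of neighborhoods, among the hosts of other slots, with which the main host of $x$ would reach $\cU$. Before the conversion, the two hosts have independent neighborhoods with the same product law $P$. The failure probability is therefore at least $P(U^c)\big(1-\theta^{r+1}P(U^{+r})\big)$.

Let $P'$ be $P$ sprinkled at rate $\theta$. By Lemma~\ref{lem:tools}(a,b), the failure probability after the conversion is at most
\[
P'(U^c)^{1+\theta}\le P(U^c)\big(1-\theta^rP(U^{+r})\big)^\theta\le P(U^c)\big(1-\theta^{r+1}P(U^{+r})\big).\qedhere
\]
\end{proof}

Now fix a scheme. By (S2) and independence, with high probability each vertex is the head of at most $r=\lceil2/c'\rceil$ discarded edges. Take $s=q'$, and choose a constant $\theta>0$ with $\Theta(\Theta(q'))\le q''$. We shall couple $(\widehat\G,R)$ with the triples in (S2) so that, with high probability, there is a bijection $\phi$ from $V$ onto a selection such that
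\begin{itemize}
\item $\phi(v)\phi(a)\in\widehat\G$ whenever $a\in Z_v$, and
\item the head of every discarded edge is sent to a spare host.
\end{itemize}
This suffices. Permute the slots uniformly at random. The law of $(\widehat\G,R)$ is unchanged, and the image in $[n]$ of the edges $\{va:a\in Y_v\}$ now has the law of $\Hh$ with parameter $p'$. Lemma~\ref{lem:spare} gives $\Pp[\Hh\in\cU]\le\Pp[\mathcal G(n,q'')\in\cU]+o(1)$ uniformly in $\cU$, and Proposition~\ref{prop:risk} applies.

\paragraph{Allocating the hosts.}
Condition on $R$ and on the flags. We may assume that $|R|\ge\theta^{r+1}n/2$ and that at most $3\eta n$ vertices are flagged. Put $u=\lceil n/(mL^{21})\rceil$. Consider the vertices of $B_0$ that are not out-neighbors of flagged vertices. A color is \emph{large} if at least $u$ of them have it, and those with a large color are \emph{major}. All other vertices of $V$ are \emph{minor}. There are $O(n/L)$ minor vertices, and they include the heads of all discarded edges.

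For each color $i$, with $n_i$ minor vertices, reserve a \emph{pool} of $n_i+u$ slots in $R$ and give their spare hosts the color $i$. The pools can be chosen disjoint, since their total size is $O(n/L)$. However the minor vertices are placed in their pools, exactly $u$ slots of each pool remain free.

Let $N_k$ be the number of major vertices of a large color $k$. Assign each pool to a large color, with at most $\lfloor N_k/u\rfloor$ pools assigned to $k$, and give this color to the main hosts of the pool. This is possible because $\sum_k\lfloor N_k/u\rfloor\ge n/(4u)\ge mL^{20}$. Color the remaining main hosts so that, once the minor vertices are placed, exactly $N_k$ free slots will have a main host of color $k$.

\paragraph{Embedding one layer.}
We embed $B_J,\dots,B_0$ in this order. Suppose that $\phi$ is defined on $T_{j+1}$. Let $H$ be the set of hosts whose colors belong to $B_j$. Let $\Phi$ be the set of color-preserving injections $B_j\to H$ that send minor vertices to spare hosts and major vertices to main hosts, and that use no slot twice, counting earlier layers.

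The \emph{row} of $x\in H$ consists of its pairs to $\phi(T_{j+1})$, and its pairs to those $x'\in H$ for which $\Gamma$ has an edge directed from the color of $x$ to the color of $x'$. By (S1), the rows are disjoint. None of their pairs has been examined at an earlier stage.

We compare the rows with a simpler model. Let $\mathcal L$ be the random bipartite graph that joins each $v\in B_j$ to each host of the same color independently with probability $\rho=m/(2n\eta)$. Mark each edge $vx$ of $\mathcal L$ with an independent copy of $Z_v$, conditioned on the flags.

A random bipartite graph with sides of sizes $k\le k'\le n$ and edge probability $\rho$, where $\rho k'\ge n^{\Omega(1)}$, has a matching covering the smaller side with probability $1-e^{-n^{\Omega(1)}}$. This is the usual union bound over violations of Hall's condition. Here $\rho u\ge n^{c/2}$. So we can match the minor vertices of each color into their pool, and then the major vertices of each color onto the free main hosts. Thus $\mathcal L$ contains a member of $\Phi$ with probability $1-e^{-n^{\Omega(1)}}$. If this member is chosen without looking at the marks, then its marks have exactly the conditional law of $\mathbf Z=(Z_v)_{v\in B_j}$.

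Fix a set $\mathcal F$ of possible values of $\mathbf Z$. Declare each host to be either \emph{real} or \emph{virtual}. We \emph{succeed} if there are $\mathbf z\in\mathcal F$ and $\phi\in\Phi$ such that every $v\in B_j$ is served, in the following sense:
\begin{itemize}
\item if $\phi(v)$ is real, then all pairs from $\phi(v)$ to $\phi(z_v)$ are edges of $\widehat\G$;
\item if $\phi(v)$ is virtual, then $v\phi(v)$ is an edge of $\mathcal L$ with mark $z_v$.
\end{itemize}
When all hosts are virtual, we succeed with probability at least $\Pp[\mathbf Z\in\mathcal F]-e^{-n^{\Omega(1)}}$.

We claim that making one host $x$ real lowers this probability by at most $n^{-2}$. Condition on the rows and marked edges of all other hosts, and assume that we cannot succeed without using $x$. Consider all $(\mathbf z,\phi)$ that serve every vertex except the vertex $v$ placed at $x$. Let $\mathcal H$ be the family of the resulting sets $\phi(z_v)$, and let $U\subseteq2^{\Omega_j}$ be the up-set generated by the sets $\chi(z_v)$. Let $\cC$ be the class with the color of $x$.

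If $x$ is virtual, a union bound shows that we succeed with probability at most
\[
\rho\sum_{v\in\cC}\Pp[\chi(Z_v)\in U\mid\text{flags}]\le\frac{\rho}{\eta}\sum_{v\in\cC}\Pp[\chi(Z_v)\in U].
\]
If $x$ is real, we succeed with probability $\pi_{q'}(\langle\mathcal H\rangle)$, since all pairs involved lie in the row of $x$. This is at least $\pi_{q'}(U)$ by Lemma~\ref{lem:tools}(d), applied to the map that sends each host of $H$ to its color and $\phi(a)$ to $a$ for $a\in T_{j+1}$. The claim now follows from (S3).

Thus, when all hosts are real, we succeed with probability at least $\Pp[\mathbf Z\in\mathcal F]-|H|n^{-2}-e^{-n^{\Omega(1)}}$, for every $\mathcal F$. By Lemma~\ref{lem:hall}, we can couple $\mathbf Z$ with the rows so that some $\phi\in\Phi$ serves all vertices of $B_j$, except with probability $|H|n^{-2}+e^{-n^{\Omega(1)}}$. On failure, continue with any member of $\Phi$. The failure probabilities sum to $o(1)$ over all layers.

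Finally, sample each $Y_v$ given $Z_v$ and its flag, and sample the unexamined pairs of $\widehat\G$ independently. Each stage has the correct marginals given the past, so this is the required coupling.\qed

\subsection{Proof of Proposition~\ref{prop:build}}

Put
\[
q_1=q\oplus\eps,\qquad q_2=q_1\oplus\eps,\qquad q'=q_2^{1-\eps}+\eps,\qquad \pi=\pi_{q_1},\qquad I=\KL(p\|q_1),
\]
where $\eps<1/2$ is small enough that $q'<p'$. Constants $C$ may depend on $p,q,\delta,\xi,\eps$ and may change from line to line.

We need two lemmas. The first improves an approximate Hall condition when no element is too popular. It is the only place where the degree bound is needed.

\begin{lemma}\label{lem:flat}
For every $\beta>0$ there is $\gamma_0(\beta)>0$ such that the following holds for fixed $0<\gamma\le\gamma_0(\beta)$ and large $n$. Let $\zeta$ be a measure on the subsets of size at most $D$ of a finite set. Suppose that $\zeta(U)\le n^\gamma\pi_{q_2}(U)$ for all up-sets $U$, and that $m_a:=\zeta\{z:a\in z\}\le n^{-\beta}$ for all $a$. Then, for all up-sets $U$,
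\[
\pi_{q'}(U)\ge\min\{1-n^{-2},\,n^\gamma\zeta(U)\}.
\]
\end{lemma}
\begin{proof}
Put $s=q_2^{1-\eps}$ and $x=\zeta(U)$. If $x\le n^{-2\gamma/\eps}$, then Lemma~\ref{lem:tools}(a) gives $\pi_s(U)\ge(xn^{-\gamma})^{1-\eps}\ge n^\gamma x$. So assume that $x>n^{-2\gamma/\eps}$.

By Lemma~\ref{lem:hall}, there is a measure on pairs $z\subseteq w$ whose first marginal is $\zeta$ restricted to $U$ and whose second is at most $n^\gamma\pi_{q_2}$. Sprinkle $w$ to a set $w'$, at the rate that takes $q_2$ to $s$. On the part of the measure where $a\in z$, let $g_a$ and $g_a'$ be the densities of $w$ and $w'$ with respect to $\pi_{q_2}$ and $\pi_s$. Then $g_a\le n^\gamma$ and $\E g_a\le m_a$, while $\sum_am_a\le Dn^\gamma$. Lemma~\ref{lem:tools}(e) gives
\[
\sum_a\|g'_a\|_2^2\le\sum_a\big(n^{\gamma(t-1)}m_a\big)^{2/t}\le D\,n^{2\gamma-\beta(2/t-1)}.
\]
Let $\mathcal A$ be the family of sets that remain in $U$ after any $L^2$ elements or fewer are deleted. For $w'\notin\mathcal A$, fix a set $Q(w')$ of size at most $L^2$ with $w'\setminus Q(w')\notin U$. It meets every $z\in U$ contained in $w'$. So the mass of $\{w'\notin\mathcal A\}$ is at most
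\[
\sum_{w'\notin\mathcal A}\pi_s(w')\sum_{a\in Q(w')}g'_a(w')\le L\Big(\sum_a\|g'_a\|_2^2\Big)^{1/2}\le x/2,
\]
provided $\gamma_0$ is small. Hence $\pi_s(\mathcal A)\ge xn^{-\gamma}/2\ge1/n$. Every $w\in\mathcal A$ and $w''\notin U$ satisfy $|w\setminus w''|>L^2$. By Lemma~\ref{lem:tools}(c), $\pi_{q'}(U^c)\le ne^{-4\eps L^2}\le n^{-2}$.
\end{proof}

The second lemma extracts the same information from either hypothesis.

\begin{lemma}\label{lem:profile}
Assume (a) or (b). For every $A\subseteq V$ there are random sets $\widehat Y_v\subseteq N(v)\cap A$ and $W_v\subseteq A$ and events $E_v$, indexed by $v\notin A$, with the following properties.
\begin{enumerate}
\item[(P1)] $\widehat Y_v\subseteq W_v$ on $E_v$. Also $\sum_v\Pp[E_v^c]\le C|A|L$, and $\sum_v\Pp[W_v=w,E_v]\le4n\pi(w)$ for all $w\subseteq A$.
\item[(P2)] $\widehat Y_v$ has a density $t_v\le C$ with respect to $\pi_p$ on $N(v)\cap A$, and $\sum_v\pi_p(t_v<1/2)\le C|A|$.
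\item[(P3)] Let $k_v$ be the divergence of the law of $W_v$ from $\pi$. For all $X\subseteq V\setminus A$,
\[
I\,e(X)+\sum_{v\in X}k_v\le(1-\eps/2)|X|L+|A|L .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case (a).} By Proposition~\ref{prop:risk}, we can couple $(\phi,Y)$ with $\G$ so that $\mathcal E=\{\phi(Y)\subseteq\G\}$ has probability at least $\xi$. Sprinkle $\G$ at rate $\eps$ to obtain $\G'$, and condition on $\mathcal E$. Let $\widehat Y_v$ and $W_v$ be the neighborhoods of $v$ in $A$ in the graphs $Y$ and $\phi^{-1}(\G')$. Then $\widehat Y_v\subseteq W_v$.

The conditional law of $Y$ has density at most $1/\xi$. So $t_v\le1/\xi$, and superadditivity gives $\sum_v\E_{\pi_p}[t_v\log t_v-t_v+1]\le\log(1/\xi)$. The integrand is nonnegative, and is bounded away from zero on $\{t_v<1/2\}$. This proves (P2), which is trivial for $A=\emptyset$.

Let $\mathcal W=\{w:\sum_v\Pp[W_v=w]>4n\pi(w)\}$ and $E_v=\{W_v\notin\mathcal W\}$. If $A=\emptyset$, then $\mathcal W=\emptyset$. In general, apply Chernoff's bound and a union bound over the at most $n^{|A|}$ placements of $A$. With unconditional probability at least $1-1/n$, each placement leaves at most $2n\pi(\mathcal W)+2(|A|+1)L$ other vertices of $\G'$ with their neighborhood in $\mathcal W$. So $M=\sum_v\Pp[E_v^c]$ satisfies $M\le M/2+2(|A|+1)L+1/\xi$. This proves (P1).

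By a union bound over placements, the restriction of $\phi^{-1}(\G)$ to the pairs in $X\cup A$ has density at most $n^{|X|+|A|}/\xi$ with respect to $\pi_q$. By Lemma~\ref{lem:tools}(b), the corresponding restriction of $\phi^{-1}(\G')$ has divergence at most $(1-\eps)(|X|+|A|)L+C$ from $\pi$. By superadditivity and Pinsker's inequality applied to $Y$, all but $O(\sqrt L)$ edges of $\Gamma$ lie in $Y$ with conditional probability at least $p-L^{-1/4}$. Superadditivity now gives
\[
(I-o(1))\big(e(X)-O(\sqrt L)\big)+\sum_{v\in X}k_v\le(1-\eps)(|X|+|A|)L+C .
\]
Taking $A=\emptyset$ shows that $e(X)=O(|X|L)$. So the error terms are $o(|X|L)$ for nonempty $X$, and (P3) follows.

\emph{Case (b).} Take the orientation and the sets $Z_v\subseteq Y_v$ of Definition~\ref{def:adm}. By Lemma~\ref{lem:hall}, there are supersets of the $Z_v$ whose laws sum to at most $n\pi_q$. Each has divergence at most $L$ from $\pi_q$. Sprinkle them at rate $\eps$ to obtain sets $W'_v$. Their laws sum to at most $n\pi$, and each has divergence at most $(1-\eps)L$ from $\pi$.

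Put $W_v=W_v'\cap A$. By (D), each $a\in S_v$ lies in $W'_v$ with probability at least $p-1/L$. Hence
\[
k_v+(I-o(1))|S_v\setminus A|\le(1-\eps)L .
\]
In particular $|S_v|=O(L)$ for all $v$. Summing over $v\in X$ gives (P3).

Let $\widehat Y_v$ be $Y_v\cap A$ together with an independent $p$-random set of in-neighbors of $v$ in $A$, so that $t_v=1$. Let $E_v$ be the event that $v$ has no in-neighbor in $A$ and $Y_v\cap A\subseteq Z_v$. Then (P1) follows from (D) and the bound on out-degrees.
\end{proof}

We now fix the constants:
\[
\kappa=\min\{\gamma_0(\delta)/2,\ \eps/20,\ \delta/2\},\qquad\gamma=\min\{\gamma_0(\kappa/2),\kappa\},\qquad r=\Big\lfloor\frac{\gamma L}{2\log(1/\eps)}\Big\rfloor .
\]
Choose $0<c\le\gamma/2$. If $p<1$, take $c$ so small that $n^ce^{-4(p-p')r}\to0$.

\paragraph{Step 1: layers.}
Start with $T_0=V$. Given a nonempty set $T=T_j$, let $A$ be the set of vertices of degree greater than $D$ in $\Gamma[T]$. By (P3) with no roots, $e(T)\le C|T|L$, so $|A|\le C|T|L/D$. Apply Lemma~\ref{lem:profile} to $A$, and put
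\[
X_1=\{v\in T\setminus A:k_v>L\text{ or }\Pp[E_v^c]>\eps/40\},\qquad b_v=(1-\eps/4)L-k_v .
\]
By (P1) and (P3), $|X_1|\le C|A|L$. Let $X_0$ maximize $\Psi(X)=I\,e(X)-\sum_{v\in X}b_v$ over all $X$ with $X_1\subseteq X\subseteq T\setminus A$. By (P3),
\[
-|X_1|L\le\Psi(X_0)\le-\tfrac\eps4|X_0|L+|A|L,
\]
so $|X_0|\le C|A|L$. Set $T_{j+1}=A\cup X_0$ and $B=B_j=T\setminus T_{j+1}$. Then $|T_{j+1}|\le|T_j|/L$, so there are at most $L$ layers and $|B_0|\ge n-n/L$.

Orient all edges from $B$ to $T_{j+1}$ towards $T_{j+1}$. For $v\in B$, put $\ell_v=b_v/I-e(v,X_0)$. The maximality of $X_0$ gives
\begin{equation}\label{eq:hakimi}
e(X)\le\sum_{v\in X}\ell_v\qquad\text{for all }X\subseteq B .
\end{equation}
In particular $0\le\ell_v\le L/I$ and $b_v\ge0$.

\paragraph{Step 2: orienting the edges inside a layer.}
Give each $v\in B$ an integer height $\omega(v)$, initially $0$. Define
\[
\mathrm{sh}(t)=\min\Big\{1,\max\Big\{0,\frac{D+t}{2D}\Big\}\Big\},\qquad\mathrm{load}(v)=\sum_{u\in N(v)\cap B}\mathrm{sh}(\omega(u)-\omega(v)).
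\]
Note that $\mathrm{sh}(t)+\mathrm{sh}(-t)=1$. While some $v$ has load greater than $\ell_v+\sqrt L+1$, raise its height by one. This lowers its load by at most $1/2$ and lowers no other load. So every vertex of positive height always has load at least $\ell_v+\sqrt L$.

Let $Q_t=\{v:\omega(v)\ge t\}$ for $t\ge0$. The load of a vertex in $Q_{t+D}$ comes only from edges inside $Q_t$. By \eqref{eq:hakimi},
\[
\sum_{v\in Q_{t+D}}(\ell_v+\sqrt L)\le e(Q_t)\le\sum_{v\in Q_t}\ell_v\le(1-1/L)\sum_{v\in Q_t}(\ell_v+\sqrt L).
\]
Hence all heights stay below $3DL^2$, and the process stops.

Choose $\sigma:T\setminus A\to[D^2+1]$ so that distinct vertices at distance at most two in $\Gamma[T\setminus A]$ get different values. Choose independent uniform shifts $i(v)\in\{0,\dots,2D-1\}$. Orient an edge $uv$ of $\Gamma[B]$ with $\sigma(v)<\sigma(u)$ from $v$ to $u$ if and only if
\[
\big(i(u)+i(v)\big)\bmod 2D\ <\ D+\omega(u)-\omega(v).
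\]
Given $i(v)$, the edges at $v$ are oriented independently, and the expected out-degree of $v$ in $B$ is its load, which is $O(L)$. The out-degree exceeds the load by $L^{2/3}$ with probability $e^{-\Omega(L^{1/3})}$. This event shares shifts with at most $D^2+D$ others. By the Lov\'asz local lemma, we can fix the shifts so that none of these events occurs.

For $v\in B$, let $P_v=S_v\setminus A$. Then
\begin{equation}\label{eq:private}
S_v=(N(v)\cap A)\cup P_v,\qquad|S_v|\le D,\qquad I\,|P_v|\le b_v+o(L).
\end{equation}
The \emph{type} of $v$ is $(j,\omega(v),\sigma(v),i(v))$. There are at most $L^{20}$ types, and they determine the directions of edges inside layers.

\paragraph{Step 3: colors.}
The color of $v$ consists of its type and an independent uniform element of $[m]$. Then (S1) holds for every outcome. We now choose a good outcome.

For $v\in B$, let $\nu_v$ be the law of $W_v$, and put
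\[
E'_v=E_v\cap\{\nu_v(W_v)\le e^{k_v+\eps L/8}\pi(W_v)\},\qquad h_v(w)=\Pp[W_v=w,E'_v]/\pi(w).
\]
The positive part of $\log(\nu_v(W_v)/\pi(W_v))$ has mean at most $k_v+1$, and $k_v\le L$. Markov's inequality therefore gives $\Pp[E'_v]\ge\eps/10-\eps/40\ge\eps/20$. Also, with expectations under $\pi$,
\[
h_v\le e^{k_v+\eps L/8}\le n^{1-\eps/8},\qquad\E h_v\le1,\qquad\sum_{v\in B}h_v\le4n .
\]
With high probability the following hold in all layers, and we fix such a coloring.
\begin{enumerate}
\item[(C1)] If $v\ne v'$ have the same type, then $|\chi(P_v)\cap\chi(P_{v'})|\le\lceil4/\kappa\rceil$.
\item[(C2)] For each $v$, the sum of $\E[h_vh_{v'}]$ over the other vertices $v'$ of its color is at most $9n/m$.
\item[(C3)] At most $2n/m^2+L^2$ edges join any two color classes of the same layer.
\end{enumerate}
For (C1), the sets $P_v$ and $P_{v'}$ are disjoint, and each contains a given type at most once. So there are at most $D$ possible coincidences. They are independent, each has probability $1/m$, and a union bound applies. For (C2), use Chernoff's bound: the mean is at most $4n/m$, and each term is at most $n^{1-\eps/8}\le n/(mL^2)$. For (C3), the edges between two types form a matching, so Chernoff's bound applies again.

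\paragraph{Step 4: typical neighborhoods.}
From now on, $Y_v$ is a $p'$-random subset of $S_v$ in the orientation just constructed. We claim that for each color class $\cC\subseteq B_j$ and each up-set $U\subseteq2^{\Omega_j}$, the set $\mathcal I=\{v\in\cC:\Pp[\chi(Y_v)\in U]\ge\eta\}$ satisfies
\begin{equation}\label{eq:typ}
|\mathcal I|\le n^\gamma\,\frac nm\,\pi_{q_2}(U).
\end{equation}

For $v\in\cC$, draw the following independently: the pair $(\widehat Y_v,W_v)$ with its event $E_v'$, a $p$-random subset $Y'$ of $P_v$, and a $q_1$-random subset $W'$ of $\Omega_j\setminus(A\cup\chi(P_v))$. Put $y=\widehat Y_v\cup Y'$ and $w=W_v\cup\chi(Y')\cup W'$. Restrict their joint law to $E'_v$ and to the event $\pi_p(Y')/\pi(Y')\le e^{I|P_v|+L^{2/3}}$. Since $|P_v|=O(L)$, the latter event has probability $1-o(1)$ by Chebyshev's inequality.

The restricted measure has mass at least $\eps/25$, and $\chi(y)\subseteq w$ on its support. Its $y$-marginal is at most $C\pi_p$ by (P2). Its $w$-marginal has density $f_v=h_vg_v$ with respect to $\pi$, where $g_v$ is the truncated likelihood ratio on the coordinates $\chi(P_v)$. By \eqref{eq:private} and the definition of $b_v$, we have $f_v\le n^{1-\eps/9}$, and so $\E f_v^2\le n/m$.

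For $v'\neq v$ in $\cC$, (C1) gives $\E[g_vg_{v'}]\le(1+\chi^2(p\|q_1))^{\lceil4/\kappa\rceil}$. The functions $h$ and $g$ depend on disjoint sets of coordinates. So (C2) yields
\begin{equation}\label{eq:second}
\E\Big(\sum_{v\in\mathcal I}f_v\Big)^2\le C|\mathcal I|\,n/m .
\end{equation}

Now let $v\in\mathcal I$. If $y,y'\subseteq S_v$ satisfy $\chi(y)\in U$ and $\chi(y')\notin U^{+r}$, then $|y\setminus y'|>r$. For $p<1$, Lemma~\ref{lem:tools}(c) gives
\[
\pi_p\{y':\chi(y')\notin U^{+r}\}\le\eta^{-1}e^{-4(p-p')r}=o(1).
\]
For $p=1$ this probability is zero, since then $Y_v=S_v$ and $\chi(S_v)\in U$. In either case $\E[f_v\mathbf 1_{U^{+r}}]\ge\eps/30$. Summing over $\mathcal I$ and applying Cauchy--Schwarz with \eqref{eq:second}, we get $|\mathcal I|\le C(n/m)\pi(U^{+r})$. By Lemma~\ref{lem:tools}(b), $\pi(U^{+r})\le n^{\gamma/2}\pi_{q_2}(U)$. This proves \eqref{eq:typ}.

By \eqref{eq:typ} and Lemma~\ref{lem:hall}, there are events $G_v$ with $\Pp[G_v^c]\le\eta$ such that, for each class $\cC$ and up-set $U$,
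\begin{equation}\label{eq:unflagged}
\sum_{v\in\cC}\Pp[\chi(Y_v)\in U,\ G_v]\le n^\gamma\,\frac nm\,\pi_{q_2}(U).
\end{equation}
Let $F_v$ be the union of $G_v^c$ and an event of probability $\eta$ that is independent of everything else. Set $Z_v=Y_v$ off $F_v$.

\paragraph{Step 5: flagged neighborhoods.}
We define sets $V=A_0\supseteq A_1\supseteq\cdots$. Given $A_i$, apply Lemma~\ref{lem:profile} to it. Put $\tau_{v,i}=1$ for $v\in A_i$, and $\tau_{v,i}=2\Pp[E_v^c]+\pi_p(t_v<1/2)$ otherwise. Then $\sum_v\tau_{v,i}\le C|A_i|L$. Let
\[
A_{i+1}=\Big\{a\in A_i:\sum_{v:\,a\in S_v}\tau_{v,i}>D^2\Big\}.
\]
Since $|S_v|\le D$, we have $|A_{i+1}|\le|A_i|/L$. So the sequence reaches the empty set within $L$ terms. For the empty set, all $\tau_{v,i}$ vanish.

Let $U\subseteq2^{A_i}$ be an up-set, and let $x_v$ be the probability that a $p$-random subset of $N(v)\cap A_i$ lies in $U$. For $v\notin A_i$, (P1) and (P2) give $x_v\le\tau_{v,i}+2\Pp[W_v\in U,E_v]$. Hence $\sum_v(x_v-\tau_{v,i})_+\le8n\pi(U)$. By Lemma~\ref{lem:tools}(a), $\Pp[Y_v\cap A_i\in U]\le x_v^{1+\eps}$. Also $(x^{1+\eps}-\tau^{1+\eps})_+\le2(x-\tau)_+$ for $x\le1$. So Lemma~\ref{lem:hall} provides events $G_{v,i}$ with
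\begin{equation}\label{eq:levels}
\Pp[G_{v,i}^c]\le\tau_{v,i}^{1+\eps},\qquad\sum_v\Pp[Y_v\cap A_i\in U,\ G_{v,i}]\le16n\pi(U).
\end{equation}
For each $v$, we realize all these events together with $G_v$ by sampling them independently given $Y_v$. Different vertices are sampled independently.

On $F_v$, for $v\in B_j$, put $Z_v=Y_v\cap A_i\cap T_{j+1}$, where $i$ is least such that $G_{v,i}$ holds.

Let $a\in A_i\setminus A_{i+1}$. The edge $va$ can be discarded only if $F_v$ holds and either $v$ is in the layer of $a$ or $G_{v,i}$ fails. We have
\[
\Pp[F_v\cap G_{v,i}^c]\le\min\{\eta,\tau_{v,i}^{1+\eps}\}+\eta\min\{1,\tau_{v,i}^{1+\eps}\}\le2\eta^{\eps/2}\tau_{v,i}.
\]
So the expected number of discarded edges with head $a$ is at most $2\eta D+2\eta^{\eps/2}D^2\le\eta^{\eps/3}$. This proves (S2) with $c'=c\eps/3$.

\paragraph{Step 6: verifying (S3).}
For a class $\cC\subseteq B_j$, define two measures on $2^{\Omega_j}$:
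\[
\zeta_1=\frac mn\sum_{v\in\cC}\Pp[\chi(Z_v)\in\cdot\,,\ F_v^c],\qquad\zeta_2=\frac1n\sum_{v\in\cC}\Pp[\chi(Z_v)\in\cdot\,,\ F_v].
\]
By \eqref{eq:unflagged}, $\zeta_1\le n^\gamma\pi_{q_2}$ on up-sets. Under $\zeta_1$, the sets containing a given vertex of $T_{j+1}$ have mass at most $md_{\max}/n\le n^{-\kappa/2}$. By (C3), the same bound holds for a given color. So Lemma~\ref{lem:flat} applies to $\zeta_1$ with exponent $\gamma$.

By \eqref{eq:levels}, $\zeta_2\le16L\pi_{q_2}$ on up-sets. This measure is supported on subsets of $T_{j+1}$, and the sets containing a given vertex have mass at most $n^{-\delta}$. So Lemma~\ref{lem:flat} applies to $\zeta_2$ with exponent $\gamma_0(\delta)\ge\kappa+\gamma$.

Either the flagged or the unflagged outcomes make up at least half of $\sum_{v\in\cC}\Pp[\chi(Z_v)\in U]$. Since $n^\gamma\ge\eta^{-2}$, both cases give (S3).\qed

\section{Proofs of Upper Bounds}\label{sec:UB}

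\subsection{Proof of Theorem~\ref{thm:main}, part 2}

Suppose that $\Rs\ge\xi>0$ along a subsequence. By Proposition~\ref{prop:build}(a), $\Gamma$ has a $(p',q')$-scheme along it. We show that this implies admissibility.

Let $U\subseteq2^V$ be an up-set with $\pi_{q'}(U)<1-n^{-2}$. For a class $\cC$, let $U'$ be the up-set generated by the sets $\chi(z)$ with $z\in U$ and $z\subseteq S_v$ for some $v\in\cC$. By Lemma~\ref{lem:tools}(d), $\pi_{q'}(U')\le\pi_{q'}(U)$. So (S3) gives
\[
\sum_{v\in\cC}\Pp[Z_v\in U]\le\frac{2n\eta^2}{m}\pi_{q'}(U).
\]
Summing over the at most $mL^{20}$ classes gives (H) for $U$.

Now replace each $Z_v$ by $\emptyset$ with probability $n^{-2}$. This preserves (H) for the up-sets just treated, and enforces it for all others. The sum in (D) becomes at most $n^{-c'}+1/n$. Thus $\Gamma$ is $(p',q')$-admissible.

Finally, let $t=O(\eps)$ satisfy $p'\oplus t=p$, with $t=0$ if $p=1$. Add the same independent $t$-random subset of $S_v$ to both $Y_v$ and $Z_v$. This preserves (D). It gives (H) at density $q'\oplus t$, as one sees by applying (H) to $\{w:w\cup\Xi\in U\}$ and averaging over $\Xi\sim\pi_t$. Hence $q^\star\le q+O(\eps)$ along the subsequence. For small $\eps$, this contradicts $q<\liminf q^\star$.\qed

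\subsection{Proof of Theorem~\ref{thm:bip}}

The case $\Lambda<1$ is Corollary~\ref{cor:renyi}. Suppose that $\Lambda>1$, and put $\lambda(x)=\KL(x\|q)-\KL(x\|p)$. We first find $x\in[p,1]$ with
\begin{equation}\label{eq:x}
\sigma\KL(x\|p)<\beta\qquad\text{and}\qquad\beta+\sigma\lambda(x)>1 .
\end{equation}
If $p=1$, take $x=1$. Otherwise define $x_\alpha$ by $x_\alpha/(1-x_\alpha)=p^\alpha q^{1-\alpha}/((1-p)^\alpha(1-q)^{1-\alpha})$. It increases from $p$ to $1$ as $\alpha$ goes from $1$ to $\infty$, and
\[
d_\alpha(p\|q)=\lambda(x_\alpha)-\frac{\KL(x_\alpha\|p)}{\alpha-1}.
\]
If $\sigma\KL(x_\alpha\|p)=\beta$ for some $\alpha$, then $\beta+\sigma\lambda(x_\alpha)\ge\Lambda$, and we take $x$ slightly below $x_\alpha$. If there is no such $\alpha$, then letting $\alpha\to\infty$ gives $\beta+\sigma\lambda(1)\ge\Lambda$, and we take $x$ slightly below $1$.

By \eqref{eq:x}, there is $\theta$ with $\max\{0,1-\sigma\KL(x\|q)\}<\theta<\beta-\sigma\KL(x\|p)$. Declare $\mathcal H_1$ if there is a set of $a$ vertices in which at least $n^\theta$ other vertices each have at least $xa$ neighbors. This test is monotone.

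In $\Hh$, the count for the small side of the planted copy is binomial with mean $n^{\beta-\sigma\KL(x\|p)-o(1)}$. So it exceeds $n^\theta$ with high probability. In $\G$, Chernoff's bound and a union bound over the at most $n^a$ sets show that, with high probability, every count is at most $2n^{1-\sigma\KL(x\|q)+o(1)}+O(L^2)<n^\theta$.\qed

\section{Conclusion and Outlook}\label{sec:out}

For planted graphs of polynomially sublinear maximum degree, robust detection reduces to a Hall condition on single neighborhoods. Several questions remain.
\begin{enumerate}
\item \emph{Nearly linear degrees.} When $d_{\max}(\Gamma)=n^{1-o(1)}$, Lemma~\ref{lem:flat} is unavailable, and constant factors in Hall's condition matter. We do not know whether $q^\star$ is still the threshold.
\item \emph{Varying edge probabilities.} Our arguments use throughout that $p$ and $q$ are fixed.
\item \emph{Computation.} We do not know whether $q^\star$ can be approximated efficiently, and the optimal test above is not claimed to be efficient.
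\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AV} E. Arias-Castro and N. Verzelen. Community detection in dense random networks. \emph{Ann. Statist.} 42, 2014.
\bibitem{DJ} D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 2004.
\bibitem{DKP} Q. Dubroff, J. Kahn and J. Park. On the ``second'' Kahn--Kalai conjecture. arXiv:2508.14269.
\bibitem{EHa} D. Elimelech and W. Huleihel. Detecting arbitrary planted subgraphs in random graphs. arXiv:2503.19069.
\bibitem{EH} D. Elimelech and W. Huleihel. Robust detection of planted subgraphs in semi-random models. arXiv:2508.02158.
\bibitem{FK} U. Feige and R. Krauthgamer. Finding and certifying a large hidden clique in a semirandom graph. \emph{Random Structures Algorithms} 16, 2000.
\bibitem{GT} A. Goldberg and R. Tarjan. A new approach to the maximum-flow problem. \emph{J. ACM} 35, 1988.
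\bibitem{Gri} G. Grimmett. \emph{Percolation}, 2nd ed. Springer, 1999.
\bibitem{Hak} S. L. Hakimi. On the degrees of the vertices of a directed graph. \emph{J. Franklin Inst.} 279, 1965.
\bibitem{Hul} W. Huleihel. Recovery of planted subgraphs. arXiv:2607.00897.
\bibitem{Lif} N. Lifshitz. Hypergraph removal lemmas via robust sharp threshold theorems. arXiv:1804.00328.
\bibitem{Mar} K. Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32, 1986.
\bibitem{McD} C. McDiarmid. Clutter percolation and random graphs. \emph{Math. Programming Stud.} 13, 1980.
\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik. On the second Kahn--Kalai conjecture. arXiv:2209.03326.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{OAI} OpenAI. The second Kahn--Kalai conjecture. Preprint, github.com/openai/math, 2026.
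\bibitem{RHS} A. Rotenberg, W. Huleihel and O. Shayevitz. Planted bipartite graph detection. arXiv:2302.03658.
\bibitem{Str} V. Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 1965.
\bibitem{Tran} T. Tran. Fractional expectation thresholds and the ``second'' Kahn--Kalai conjecture. arXiv:2609.20546.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:tools}}\label{app}

(a) See also \cite[Thm.~2.38]{Gri}. For $0\le x\le y$ and $s\in[0,1]$, convexity gives
\[
(x+s(y-x))^\theta-x^\theta\ge(sy)^\theta-(sx)^\theta .
\]
Equivalently, $(1-s^\theta)x^\theta+s^\theta y^\theta\le((1-s)x+sy)^\theta$. Applying this one coordinate at a time yields $\E_{P'}f^\theta\le(\E_Pf)^\theta$ for increasing $f\ge0$. Take $f=\mathbf 1_U$. The second statement follows by taking complements.

(b) For each $w\in U^{+r}$, fix at most $r$ elements that bring $w$ into $U$. They are all sprinkled with probability at least $\eps^r$.

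For the second statement, let $\Xi$ be the sprinkled set. The output is a function of $\Xi$ and of the coordinates outside $\Xi$. So its divergence is at most the average divergence of $\nu$ restricted to $\Omega\setminus\Xi$. Expand the latter by the chain rule. Conditioning each coordinate on all earlier coordinates only increases its term, and each coordinate lies outside $\Xi$ with probability $1-\eps$.

(c) We follow \cite{Mar}. Sample $w\sim\pi_s(\cdot\mid\mathcal A)$ and $w'\sim\pi_t(\cdot\mid\mathcal B)$ one coordinate at a time, coupling each step monotonically. Suppose that the conditional inclusion probabilities at a step are $s+x$ and $t-y$. The element then lies in $w\setminus w'$ with probability
\[
(x+y-(t-s))_+\le\frac{(x+y)^2}{4(t-s)}\le\frac{2x^2+2y^2}{4(t-s)} .
\]
Pinsker's inequality and the chain rule give $4(t-s)\,\E|w\setminus w'|\le-\log(\pi_s(\mathcal A)\pi_t(\mathcal B))$.

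(d) We follow \cite{McD}. One fiber of $\chi$ at a time, replace the independent coins of its elements by a single common coin. Condition on all other coins. If the outcome is still undecided, then some member of $\mathcal H$ lacks only one element, which lies in this fiber. The probability of success is then at least $s$ before the replacement and exactly $s$ after it.

(e) Sprinkling sends the Fourier character of a set $S$ under $\pi_s$ to $\varrho^{|S|}$ times the corresponding character under $\pi_{s'}$, where $\varrho^2=s(1-s')/(s'(1-s))<1$; see \cite{Lif}. Hence $\|g'\|_2=\|\mathrm T_\varrho g\|_2$, where $\mathrm T_\varrho$ is the usual noise operator for $\pi_s$. By biased hypercontractivity \cite[Ch.~10, Thm.~10.18]{OD}, for every $s\in(0,1)$ and $\varrho<1$ there is $t\in(1,2)$ such that $\|\mathrm T_\varrho g\|_2\le\|g\|_t$ in every dimension.\qed

\end{document}
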